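\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\def\sm{\smallskip}
\newcounter{punct}
\def\punct{\refstepcounter{punct}\arabic{punct}. }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\PSL{\mathrm{PSL}}\def\Diff{\mathrm{Diff}}\def\Vir{\mathrm{Vir}}
\def\cH{\mathcal H}
\def\wt{\widetilde}\def\wh{\widehat}\def\ov{\overline}
\def\la{\langle}\def\ra{\rangle}
\def\le{\leqslant}\def\ge{\geqslant}\def\epsilon{\varepsilon}

\begin{document}

\begin{center}
\bf\large
The subgroup $\PSL_2(\R)$ is spherical in the groups of smooth and of analytic
diffeomorphisms of the circle
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We prove that $\PSL_2(\R)$ is spherical in the group of $C^r$-diffeomorphisms of the circle
for every $r$, including $r=\infty$ and $r=\omega$, and obtain the same result for the Virasoro--Bott group.
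Neretin proved this for $r=3$. We construct a spherical representation of the analytic
group that does not extend to the smooth one. For the smooth group, no continuity assumption is needed
if the Hilbert space is separable, and without separability this fails.}

\sm

{\bf \punct Sphericity.} A subgroup $K$ of a topological group $G$ is {\it spherical} if, in each irreducible
unitary representation of $G$, the space of $K$-fixed vectors has dimension at most one. The irreducible
representations for which this dimension equals one are also called {\it spherical}.

Neretin \cite{N1} proved that $\PSL_2(\R)$ is spherical in the group of $C^3$-diffeomorphisms of the circle,
and that its universal covering is spherical in the Bott extension.
He noted that the proof also covers the Sobolev class $H^{4.5}$; for the analog on trees, see \cite{N1}, \cite{N2}.
He compresses the operators of a representation to the space of fixed vectors and shows that the compressions
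commute. For diffeomorphisms that are trivial near a point, this is done by moving their supports apart.
The general case is reached by an approximation at a zero of the Schwarzian derivative, which
controls only three derivatives.

Sphericity passes from a dense subgroup to the whole group, so the statement becomes stronger as the smoothness grows.
To our knowledge, it has not been established for $C^r$ with $r\ge4$. We prove it in the analytic class, where
there are no diffeomorphisms with small support. We keep Neretin's scheme of commuting compressions, but
move apart the supports of Beltrami coefficients.

\sm

{\bf \punct Statements.} We use two coordinates on the circle, $\theta\in\R/2\pi\Z$ and
$x=-\cot(\theta/2)\in\R\cup\infty$. Let $\Diff^r$, $r=1,2,\dots,\infty,\omega$, be the group of its orientation preserving
$C^r$-diffeomorphisms, and let $K=\PSL_2(\R)$. The analytic group $\Diff^\omega$ carries the usual
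inductive limit topology. This topology is sequential, and $q_j\to q$ means that the $q_j$ extend holomorphically
to a common complex neighborhood of the circle and converge to $q$ uniformly there.

For $r\ge2$, let $\Vir^r$ be the group of pairs $(q,u)$, where $u\in\R$ and $q$ is a $C^r$-diffeomorphism of the line
with $q(\theta+2\pi)=q(\theta)+2\pi$. The product is
$$
(p,u)(q,u')=\bigl(p\circ q,\,u+u'+c(p,q)\bigr),\qquad
c(p,q)=\int_0^{2\pi}\ln p'(q(\theta))\,d\ln q'(\theta).
$$
The universal covering $\wt K$ of $K$ has a unique continuous lift to a subgroup of $\Vir^r$.

\begin{theorem}\label{th:1}
The subgroup $K$ is spherical in $\Diff^r$ for all $r=1,2,\dots,\infty,\omega$.
\end{theorem}

\begin{theorem}\label{th:2}
The subgroup $\wt K$ is spherical in $\Vir^r$ for all $r=2,3,\dots,\infty,\omega$.
\end{theorem}

{\sc Remark.} a) It suffices to prove both theorems for $r=\omega$. Indeed, the analytic group embeds continuously
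and densely in each of the others, and an irreducible representation stays irreducible on a dense subgroup.

b) For the same reason, Theorem \ref{th:1} holds for the groups of Sobolev diffeomorphisms of class $H^s$,
for all $s>3/2$. \hfill $\boxtimes$

\sm

Neretin observed that the spherical representations constructed in \cite{N3}, \cite{N4} are all
$C^3$-continuous. The next theorem shows that Theorem \ref{th:1} covers further spherical representations.

\begin{theorem}\label{th:3}
The group $\Diff^\omega$ has a $K$-spherical representation that is not continuous in the $C^\infty$-topology.
\end{theorem}

We do not know whether $\Diff^\infty$ itself has a spherical representation that is not $C^3$-continuous.

Finally, we ask whether continuity can be dropped altogether. An {\it abstract} unitary representation is
an arbitrary homomorphism to the unitary group of a Hilbert space.

\begin{theorem}\label{th:4}
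{\rm a)} In an abstract unitary representation of $\Diff^\infty$ in a separable space, the subrepresentation
generated by the $K$-fixed vectors is continuous. In particular, if the representation is irreducible, then
the space of $K$-fixed vectors has dimension at most one.

{\rm b)} There is an irreducible abstract unitary representation of $\Diff^\infty$, in a nonseparable space,
whose space of $K$-fixed vectors is infinite-dimensional.
\end{theorem}

{\bf \punct Proof of Theorem \ref{th:1}.}
We work in the coordinate $x$. Let $D\subset\Diff^\omega$ be the subgroup fixing $0$ and $\infty$. For $t>0$ put
$$
h_t(x)=tx,\qquad q^{[t]}=h_t\circ q\circ h_t^{-1}.
$$
The following lemma replaces the commutation of diffeomorphisms with disjoint supports.

\begin{lemma}\label{l:swap}
Let $f,g\in D$ satisfy $f'(0)=1$ and $\lim_{x\to\infty}g(x)/x=1$. Then for small $t$ there are $f_t,g_t\in D$ such that
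\begin{equation}\label{eq:swap}
f\circ g^{[t]}=(g_t)^{[t]}\circ f_t,
\end{equation}
and $f_t\to f$, $g_t\to g$ in $\Diff^\omega$ as $t\to0$.
\end{lemma}

{\sc Proof.} We use the following facts, see \cite{AB}, \cite{LV}. For a measurable $\mu$ with $\|\mu\|_\infty<1$
there is a unique quasiconformal homeomorphism of the Riemann sphere $\ov\C$ with complex dilatation $\mu$ and
prescribed distinct values at $0,1,\infty$. If $\mu_t\to\mu$ almost everywhere and $\sup_t\|\mu_t\|_\infty<1$, then
the corresponding homeomorphisms converge uniformly in the spherical metric. Two quasiconformal maps with the same
dilatation on an open set differ there by a conformal map.

Extend $f$ and $g$ to smooth diffeomorphisms of $\ov\C$ that commute with complex conjugation and
are holomorphic near $\R\cup\infty$. To do this, take any smooth extension to the closed upper half-plane,
make it agree with the analytic continuation near the boundary (uniqueness of collars), and reflect.
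The dilatations $\mu_f$, $\mu_g$ are smooth and are supported in compact sets $A,B\subset\C\setminus\R$, respectively.

The map $g^{[t]}(z)=tg(z/t)$ is holomorphic outside $tB$. As $t\to0$, this map and its inverse tend to the identity
locally uniformly on $\ov\C\setminus0$. Hence for small $t$ the sets $A_t=(g^{[t]})^{-1}(A)$ lie in a fixed
compact subset of $\C\setminus\R$ and do not meet $tB$. So the dilatation of $u_t:=f\circ g^{[t]}$ is the sum of a function
supported in $tB$ and of the function
$$
\mu_t=(\mu_f\circ g^{[t]})\cdot\ov{(g^{[t]})'}\big/(g^{[t]})',
$$
supported in $A_t$. We have $\|\mu_t\|_\infty=\|\mu_f\|_\infty<1$ and $\mu_t\to\mu_f$ pointwise.

Let $f_t$ be the quasiconformal map with dilatation $\mu_t$ that agrees with $f$ at $0,1,\infty$.
By uniqueness it commutes with conjugation. It is holomorphic outside $A_t$, so it restricts to an element of $D$.
Since $f_t\to f$ uniformly on $\ov\C$, we get $f_t\to f$ in $\Diff^\omega$.

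Now (\ref{eq:swap}) defines $g_t\in D$, namely
$$
g_t=(u_t\circ f_t^{-1})^{[1/t]}=f^{[1/t]}\circ g\circ\bigl(f_t^{[1/t]}\bigr)^{-1}.
$$
The maps $f_t$ are holomorphic in a fixed disk about $0$, with $f_t(0)=0$ and $f_t'(0)\to1$.
Therefore $f(tz)/t$, $f_t(tz)/t$ and their inverses tend to $z$ locally uniformly on $\C$. Hence
$g_t\to g$ locally uniformly on $\C$.

The dilatations of $u_t$ and $f_t$ agree outside $tB$. So $g_t$ is holomorphic outside $f_t^{[1/t]}(B)$,
and for small $t$ these sets lie in a fixed compact subset of $\C\setminus\R$. Finally, $g_t$ is a homeomorphism
fixing $0$ and $\infty$, so $1/g_t$ is holomorphic in a fixed neighborhood of $\infty$. By the maximum principle,
$g_t\to g$ uniformly near $\infty$ as well. Thus $g_t\to g$ in $\Diff^\omega$. \hfill $\square$

\sm

Let $\rho$ be a unitary representation of $\Diff^\omega$. Let $V$ be the space of $K$-fixed vectors and
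$P$ the orthogonal projection to $V$. Put $\wh\rho(q)=P\rho(q)P$.

\begin{lemma}\label{l:comm}
Any two operators $\wh\rho(f)$, $\wh\rho(g)$ commute.
\end{lemma}

{\sc Proof.} Multiplying $f$ and $g$ on the left by elements of $K$ does not change these operators. So we may
assume that $f$, $g$ are as in Lemma \ref{l:swap}. For $v,v'\in V$, identity (\ref{eq:swap}) gives
\begin{align}
\la\rho(h_t)\rho(g)v,\rho(f)^*v'\ra
&=\la\rho(h_t)^{-1}\rho(f_t)v,\rho(g_t)^*v'\ra\notag\\
&=\la\rho(h_t)^{-1}\rho(f)v,\rho(g)^*v'\ra+o(1),\qquad t\to0.\label{eq:limit}
\end{align}
Put $h=h_{1/2}$. By the mean ergodic theorem, the Ces\`aro means of $\rho(h)^n$ and those of $\rho(h)^{-n}$
converge to the projection to the $h$-fixed vectors. This projection is $P$, by Mautner's argument.
Namely, let $\xi$ be fixed by $h$, and let $k$ belong to one of the two unipotent subgroups normalized by $h$.
The number $\|\rho(k)\xi-\xi\|$ does not change when $k$ is replaced by $h^nkh^{-n}$, which tends to $1$ as
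$n\to+\infty$ or as $n\to-\infty$. So both subgroups fix $\xi$, and they generate $K$.

Taking Ces\`aro means of (\ref{eq:limit}) along $t=2^{-n}$, we obtain
$\la\wh\rho(f)\wh\rho(g)v,v'\ra=\la\wh\rho(g)\wh\rho(f)v,v'\ra$. \hfill $\square$

\sm

The rest is as in \cite{N1}. The commuting family $\wh\rho(q)$ is closed under taking adjoints. If $\dim V>1$, then by
the spectral theorem it has a closed invariant subspace $W$ with $0\ne W\subsetneq V$. The subrepresentation
generated by $W$ is mapped by $P$ into $W$. So it is proper, and $\rho$ is reducible. This proves Theorem \ref{th:1}.

\sm

{\sc Remark.} For $r=\infty$ one can avoid quasiconformal maps. Let $f(0)=0$, $f'(0)=1$, and put
$p_t(x)=x+\varphi(x/t)(f(x)-x)$, where $\varphi\in C_c^\infty(\R)$ equals $1$ near $0$.
Then $p_t^{[1/t]}\to1$ in $\Diff^\infty$, so $\rho(p_t^{-1})v\to v$ for $v\in V$. Hence $\wh\rho(f)$ is the strong limit of
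$\wh\rho(f\circ p_t^{-1})$. The maps $f\circ p_t^{-1}$ are trivial near $0$, so the argument of \cite{N1} with disjoint
supports applies to them. \hfill $\boxtimes$

\sm

{\bf \punct Proof of Theorem \ref{th:2}.}
We must control the central term in (\ref{eq:swap}). For this we replace $c$ on $D$ by a cohomologous cocycle
that vanishes when either argument is a dilation.

Lift each element of $D$ to the diffeomorphism of the line fixing $\theta=0$ and $\theta=\pi$. Put $l=\ln|\sin\theta|$, and
for $q\in D$ define
$$
L_q=\ln\frac{dq}{d\theta},\qquad a_q=L_q-l\circ q+l.
$$
In the coordinate $x$ we have $a_q(x)=\ln\bigl(xq'(x)/q(x)\bigr)$. So $a_q$ is analytic on the circle and vanishes at
$x=0,\infty$, and $a_{h_t}=0$. Also $L_{pq}=L_p\circ q+L_q$ and $a_{pq}=a_p\circ q+a_q$.

If one of two functions $F_1,F_2$ on the circle is smooth and the other is integrable, we define
$(F_1,F_2)$ as $\int F_1\,dF_2$ or $-\int F_2\,dF_1$. This pairing is invariant under reparametrizations.
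Put $c_0(p,q)=(a_p\circ q,a_q)$. Then
$$
c(p,q)=c_0(p,q)+(L_p\circ q,\,l\circ q-l)+(l\circ p\circ q-l\circ q,\,a_q).
$$
The last two summands are equal, respectively, to
$$
(L_p,l)+(L_q,l)-(L_{pq},l)\qquad\text{and}\qquad (l\circ pq,a_{pq})-(l\circ p,a_p)-(l\circ q,a_q).
$$
Thus $c(p,q)=c_0(p,q)+\beta(p)+\beta(q)-\beta(pq)$, where $\beta(q)=(L_q,l)-(l\circ q,a_q)$ is continuous on $D$.
Let $z(u)=(1,u)$, and let $s(q)=(q,-\beta(q))\in\Vir^\omega$. We get
$$
s(p)s(q)=z(c_0(p,q))\,s(pq).
$$

Let $\wt h_t$ be the one-parameter subgroup of $\wt K$ over $h_t$. The element $\wt h_t$ differs from $s(h_t)$ by a central
factor, and $c_0(h_t,q)=c_0(q,h_t)=0$. Hence $\wt h_t\,s(q)\,\wt h_t^{-1}=s(q^{[t]})$, and (\ref{eq:swap}) lifts to
\begin{equation}\label{eq:lift}
s(f)\cdot\wt h_t\,s(g)\,\wt h_t^{-1}=z(\delta_t)\cdot\wt h_t\,s(g_t)\,\wt h_t^{-1}\cdot s(f_t),
\end{equation}
where
\begin{align*}
\delta_t&=c_0\bigl(f,g^{[t]}\bigr)-c_0\bigl((g_t)^{[t]},f_t\bigr)\\
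&=\int a_f\bigl(tg(x)\bigr)\,da_g(x)-\int a_{g_t}\bigl(f_t(x)/t\bigr)\,da_{f_t}(x).
\end{align*}
We have $a_{f_t}\to a_f$ and $a_{g_t}\to a_g$ in $C^1$, and $a_f(0)=a_g(\infty)=0$. By dominated convergence, $\delta_t\to0$.

Let $\rho$ be an irreducible representation of $\Vir^\omega$. Then the operators $\rho(z(u))$ are scalar. Up to such a
central factor and a left factor from $\wt K$, each element of $\Vir^\omega$ has the form $s(f)$, and also the form $s(g)$,
with $f$, $g$ as in Lemma \ref{l:swap}. Since $\delta_t\to0$, identity (\ref{eq:lift}) gives the analog of (\ref{eq:limit}).
Mautner's argument applies equally to $\wt K$, and the proof ends as before.

\sm

{\bf \punct Proof of Theorem \ref{th:3}.}
We first construct a representation of a group of germs that depends on infinitely many Taylor coefficients.
We then spread it over the circle by Araki's construction \cite{Ar}. Gaussian measures were used to obtain spherical
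representations of $\Diff^\infty$ by Neretin \cite{N3}, \cite{N4}.

\sm

{\it A representation of a group of germs.}
Consider invertible operators $A$ in a complex Hilbert space such that $A^*A-1$ is Hilbert--Schmidt. They form a group. Put
$$
\Delta(A)=\prod_i\frac{2\lambda_i}{1+\lambda_i^2},
$$
where $\lambda_i$ are the eigenvalues of $(A^*A)^{1/2}$. The number $\Delta(B^{-1}A)$ is the Hellinger integral
$\int\sqrt{d\nu_A\,d\nu_B}$ of the complex Gaussian measures with covariances $AA^*$ and $BB^*$. Hence $\Delta$ is positive
definite (cf.\ \cite{Sh}, \cite{N4}). The product formula gives
\begin{equation}\label{eq:Delta}
0\le1-\Delta(A)\le\|A^*A-1\|_{HS}^2,\qquad 0<\Delta(A)\le2/\|A\|.
\end{equation}

Let $\Gamma$ be the group of real analytic germs at $\infty$ of the form $\gamma(w)=w+b+\eta(w)$, where $\eta(\infty)=0$.
Convergence in $\Gamma$ means uniform convergence of $\gamma(w)-w$ in a fixed complex neighborhood of $\infty$.
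The group $\Gamma$ acts by push-forward on germs $\alpha=\sum_{m\ge0}\alpha_mw^{-m-1}dw$. Consider the Borel transform
$$
\wh\alpha(s)=\frac1{2\pi i}\oint e^{isw}\alpha=\sum_{m\ge0}\alpha_m\frac{(is)^m}{m!},\qquad0\le s\le1,
$$
where the contour is a large circle $|w|=R$. This transform is injective and has dense image in $L^2[0,1]$.
Checking on monomials, we see that it takes the product of two series vanishing at $\infty$ to $i$ times the convolution of
their transforms. Therefore
\begin{gather*}
\wh{\gamma_*\alpha}(s)=\frac1{2\pi i}\oint e^{is\gamma(w)}\alpha
=e^{isb}\Bigl(\wh\alpha(s)+\int_0^sT(s,u)\,\wh\alpha(u)\,du\Bigr),\\
T(s,u)=\frac1{2\pi}\oint\bigl(e^{is\eta(w)}-1\bigr)e^{i(s-u)w}\,dw.
\end{gather*}
Thus $\Gamma$ acts in $L^2[0,1]$ by bounded operators $A(\gamma)=e^{isb}(1+T)$, where
\begin{equation}\label{eq:T}
\|T\|_{HS}\le Re^R\Bigl(\exp\max_{|w|=R}|\eta(w)|-1\Bigr).
\end{equation}
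So $\Delta(A(\gamma))=\la\sigma(\gamma)\xi,\xi\ra$ for a unitary representation $\sigma$ of $\Gamma$ in a space $E$ with a
cyclic unit vector $\xi$. By (\ref{eq:Delta}) and (\ref{eq:T}), $\sigma$ is continuous along convergent sequences.
The translations $w\mapsto w+b$ fix $\xi$.

\sm

{\it A representation of $\Diff^\omega$.}
Let $Y$ be the space of pairs $y=(\theta,r)$, $r>0$, with the action $fy=(f(\theta),f'(\theta)r)$. This action preserves the
infinite measure $dy=r^{-2}d\theta\,dr$, and $K$ is transitive on $Y$. Consider the projective charts
$$
k_y(w)=\theta+\tau,\qquad\text{where }\tau=-2\arctan(r/w).
$$
Let $\gamma(f,y)\in\Gamma$ be the germ of $k_{fy}^{-1}\circ f\circ k_y$ at $\infty$. Explicitly,
\begin{equation}\label{eq:gamma}
\gamma(f,y)(w)=-rf'(\theta)\cot\frac{f(\theta+\tau)-f(\theta)}2.
\end{equation}
This germ depends continuously on $y$, and $\gamma(fg,y)=\gamma(f,gy)\gamma(g,y)$. For $f\in K$ it is a translation. Put
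$$
\psi(f)=\int_Y\bigl(1-\Delta(A(\gamma(f,y)))\bigr)\,dy.
$$

Let $f$ run over a convergent sequence in $\Diff^\omega$. By (\ref{eq:gamma}), there is $r_0>0$ such that
$\gamma(f,y)(w)=w+O(r)$ uniformly in $f$, $\theta$, $r\le r_0$ and $|w|\ge1$. By (\ref{eq:Delta}) and (\ref{eq:T}), the integrand
is then $O(r^2)$, while the set $r>r_0$ has finite measure. Hence $\psi$ is finite. By dominated convergence,
$\psi(f)\to0$ as $f\to1$ in $\Diff^\omega$.

Define a unitary action in $\cH=L^2(Y,E)$ by $(\pi(f)F)(fy)=\sigma(\gamma(f,y))F(y)$. Regard $\xi$ as a constant function on $Y$.
Then $B(f)=\pi(f)\xi-\xi$ is a $1$-cocycle with values in $\cH$. It vanishes on $K$, and $\|B(f)\|^2=2\psi(f)$.

Let $(X_F)_{F\in\cH}$ be the centered real Gaussian process, linear over $\R$ in $F$, with variance $\|F\|^2$.
In $L^2$ of its probability space, let $\rho(f)$ be the operator induced by $\pi(f)$, followed by multiplication by
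$\exp(iX_{B(f)})$. This is a unitary representation, and
$$
\la\rho(f)1,1\ra=e^{-\psi(f)}.
$$
Its restriction $\rho_0$ to the cyclic span of the vector $1$ is therefore continuous.

The restriction of $\rho$ to $K$ is the sum of the symmetric powers of $\cH\oplus\ov\cH$. A fixed vector in a power of
positive degree would give a nonzero compact intertwining operator, and so a finite-dimensional $K$-invariant subspace
of $\cH$ (see \cite{N1}, Lemma 6). For an orthonormal basis $F_i$ of that subspace, $\sum\|F_i(y)\|^2$ would be a nonzero
integrable $K$-invariant function on $Y$, which is impossible. So the only $K$-fixed vectors are constants.
An orthogonal projection commuting with $\rho_0$ must then send the cyclic vector $1$ to $0$ or to $1$.
Hence $\rho_0$ is irreducible and spherical.

\sm

{\it Discontinuity in the $C^\infty$-topology.} For large integers $j$ put
$$
f_j(\theta)=\theta+\delta\sin j\theta,\qquad\delta=e^{-3R/2},\qquad R=\sqrt{2j}.
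$$
Then $f_j\to1$ in $\Diff^\infty$. We show that $\psi(f_j)$ does not tend to $0$. Let $0.9\le r\le1$ and $\gamma=\gamma(f_j,y)$.
We write $O^*$ for uniform estimates that hold up to a fixed power of $R$.

We have $e^{i\tau}=(w-ir)/(w+ir)$, so for $|w|\ge R$
$$
|e^{\pm ij\tau}|\le\Bigl(\frac{R+1}{R-1}\Bigr)^{R^2/2}=O(e^R).
$$
Hence $f_j(\theta+\tau)-f_j(\theta)=\tau\bigl(1+O^*(e^{-R/2})\bigr)$, and $\gamma$ is holomorphic for $R\le|w|<\infty$.
On the circle $|w|=R$, Taylor's formula applied to (\ref{eq:gamma}) gives
$$
\gamma(w)=w+\frac{\delta\,(w^2+r^2)}{2r}\sin j(\theta+\tau)+O^*(e^{-R}).
$$
The middle term is $O^*(e^{-R/2})$, and $|e^{isw}|\le e^R$. The constant function $\mathbf 1\in L^2[0,1]$ is the Borel transform of
$dw/w$. Therefore
\begin{gather}
(A(\gamma)\mathbf 1)(s)=\frac{\delta s}{4r}\bigl(e^{ij\theta}p_+(s)-e^{-ij\theta}p_-(s)\bigr)+O^*(1),\label{eq:A1}\\
p_\pm(s)=\frac1{2\pi i}\oint e^{isw}(w^2+r^2)e^{\pm ij\tau}\,\frac{dw}w.\notag
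\end{gather}
The functions $p_\pm$ do not depend on $\theta$. The substitution $z=iw$ gives
$$
p_+(s)=-\sum_{m\ge0}c_{m+2}\frac{r^{m+2}s^m}{m!},\qquad\text{where }\sum_m c_mu^m=\frac{(1+u)^{j+1}}{(1-u)^{j-1}}.
$$
Clearly $c_m\ge\binom{2j}m$. Keep only the term with $m=\lfloor R\rfloor$. For $0.9\le s\le1$ and large $R$, Stirling's formula gives
$$
|p_+(s)|\ge\binom{R^2}{m+2}\frac{0.9^{2m+2}}{m!}=e^{(2+\ln0.81+o(1))R}\ge e^{7R/4}.
$$
For any vectors $u_\pm$ of a Hilbert space, the inequality $\|e^{ij\theta}u_+-e^{-ij\theta}u_-\|\ge\|u_+\|$ holds for at least half of
the values of $\theta$. By (\ref{eq:A1}), $\|A(\gamma(f_j,y))\|\ge\mathrm{const}\cdot e^{R/4}$ on a set of points $y$ of measure at least
$\pi\int_{0.9}^1r^{-2}dr=\pi/9$. Now (\ref{eq:Delta}) gives $\liminf\psi(f_j)\ge\pi/9$. This proves Theorem \ref{th:3}.

\sm

{\bf \punct Proof of Theorem \ref{th:4}.}
a) We adapt the diagonal argument and the commutator trick used for groups of homeomorphisms by Rosendal and
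Solecki \cite{RS} and by Mann \cite{Mann}. The invariance of the vector under $K$ lets us pass from a small arc to any arc.

Let $v$ be a $K$-fixed vector, and put $\ell(g)=\|\rho(g)v-v\|$. Then $\ell(gh)\le\ell(g)+\ell(h)$, $\ell(g^{-1})=\ell(g)$, and $\ell$
vanishes on $K$. Fix $\epsilon>0$. By separability, $\Diff^\infty$ is a union of sets $X_1,X_2,\dots$ such that
$\ell(g^{-1}g')\le\epsilon$ for $g,g'\in X_i$. For a closed arc $I$, let $G_I$ be the group of diffeomorphisms supported in $I$.

\begin{lemma}\label{l:commutators}
For every closed arc $I$, we have $\ell([a,b])\le4\epsilon$ for all $a,b\in G_I$ sufficiently close to the identity.
\end{lemma}

{\sc Proof.} We first show that {\it each arc $J$ contains an arc $J'$ such that every $a\in G_{J'}$ close to the identity agrees
on $J'$ with some $a'\in G_J$ satisfying $\ell(a')\le\epsilon$.}

Choose disjoint closed arcs $J_1,J_2,\dots\subset J$. Let $U_i$ be the set of $a\in G_{J_i}$ with $\|a-\mathrm{id}\|_{C^i}<2^{-i}$.
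All infinite products $\prod a_i$ with $a_i\in U_i$ belong to $G_J$; denote their set by $\Pi$. For some $i$, every $a\in U_i$ is the
$i$-th factor of an element of $\Pi\cap X_i$. Otherwise we could choose an exception $a_i$ for each $i$, and $\prod a_i$ would lie
in no $X_i$. For this $i$ put $J'=J_i$ and $a'=g^{-1}g'$, where $g,g'\in\Pi\cap X_i$ have $i$-th factors $1$ and $a$.

Apply this statement twice to get arcs $J''\subset J'\subset J$. Let $a,b\in G_{J''}$ be close to the identity. There is $a'$ agreeing
with $a$ on $J'$, and $b'\in G_{J'}$ agreeing with $b$ on $J''$, such that $\ell(a'),\ell(b')\le\epsilon$. The element $a^{-1}a'$ commutes
with $G_{J'}$, and $b^{-1}b'$ commutes with $G_{J''}$. Hence $[a',b']=[a,b']=[a,b]$, and the lemma holds for $J''$.
Finally, $K$ is transitive on closed arcs, and conjugation by $K$ preserves $\ell$. \hfill $\square$

\sm

Let $R_\alpha$ be the rotation by $\alpha$. We use Herman's theorem \cite{Her} in the form given in \cite{HRT}, Theorem 3:
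{\it there are arbitrarily small $\alpha$ such that every $f\in\Diff^\infty$ near the identity can be written as
$f=R_\lambda[g,R_\alpha]$, with $g\to1$ as $f\to1$.} Here $[g,h]=ghg^{-1}h^{-1}$.

Take closed arcs $I_1$, $I_2$ whose interiors cover the circle, and closed arcs $I_i'$ containing $I_i$ in their interiors.
Choose such an $\alpha$ so small that $R_\alpha$ agrees on $I_i$ with a diffeomorphism $b_i$ that is supported in the interior
of $I_i'$ and lies in the open neighborhood of the identity given by Lemma \ref{l:commutators} for $I_i'$.
For $f$ near the identity, write $g=g_1g_2$ with $g_i\in G_{I_i}$ and $g_i\to1$ as $f\to1$ (fragmentation, see \cite{HRT}).
Then $[g_i,R_\alpha]=[g_i,b_i]$, so
$$
f=R_\lambda\cdot[g_1g_2g_1^{-1},\,g_1b_2g_1^{-1}]\cdot[g_1,b_1].
$$
If $f$ is close enough to the identity, Lemma \ref{l:commutators} applies to both commutators. Since $R_\lambda\in K$,
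we get $\ell(f)\le8\epsilon$.

Thus $\ell(f)\to0$ as $f\to1$. Since $\|\rho(f)\rho(q)v-\rho(q)v\|=\ell(q^{-1}fq)$, the representation is continuous on
the closed span of the vectors $\rho(q)v$. The last assertion of a) follows from Theorem \ref{th:1}.

\sm

b) We start with an algebraic fact.

\begin{lemma}\label{l:free}
For a residual set of $g\in\Diff^\infty$, the group generated by $K$ and $g$ is the free product $K*\Z$.
\end{lemma}

{\sc Proof.} Consider words $k_ng^{e_n}\cdots k_1g^{e_1}k_0$, where $n\ge1$, $e_i=\pm1$, $k_i\in K$. Call such a word reduced if
$k_i\ne1$ whenever $0<i<n$ and $e_{i+1}=-e_i$.

Fix $n$ and the signs $e_i$, and put $m=4n+3$. Invertible $m$-jets of maps of the circle form a manifold of dimension $m+2$.
Let $Z$ be the set of $n$-tuples of such jets for which, for some $k_0,\dots,k_n$ and some point $x$, the composition prescribed by
the word is defined and equals the jet of the identity at $x$. The set $Z$ is semialgebraic. The first jet is determined by
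the other jets, the $k_i$ and $x$. So $Z$ is a finite union of submanifolds of codimension at least
$$
(m+2)-3(n+1)-1>n.
$$
By the multijet transversality theorem (\cite{GG}, Theorem II.4.13), for a residual set of $g$ the jets of $g$ at $n$ distinct
points never form an element of $Z$. Take $g$ with this property for all $n$ and all choices of signs.

Suppose that some reduced word is the identity on an interval, and choose one with minimal $n$. When we evaluate it at a point
$x$ of the interval, the $i$-th letter $g^{e_i}$ uses the germ of $g$ at a point $y_i(x)$. This point is the argument of the letter if
$e_i=1$ and its value if $e_i=-1$.

For $i<j$, the equality $y_i(x)=y_j(x)$ says that a certain subword fixes a point depending diffeomorphically on $x$. The subword
consists of everything between the two letters, together with one of them if $e_i=e_j$. It is either a reduced word with fewer
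than $n$ letters $g^{\pm1}$ or a nontrivial element of $K$. In both cases its set of fixed points is nowhere dense.
So for some $x$ the points $y_i(x)$ are distinct. The jets of $g$ at these points form an element of $Z$, a contradiction.
\hfill $\square$

\sm

For such $g$, the subgroups $K$, $gKg^{-1}$, $g^2Kg^{-2}$ generate their free product. So $\Diff^\infty$ contains a subgroup
$L=K*F_2$, where $F_2$ is the free group of rank two. An infinite-dimensional irreducible unitary representation of $F_2$ gives
an irreducible representation of $L$ that is trivial on $K$.

Regard $L$ and $\Diff^\infty$ as discrete groups, so that $C^*(L)\subset C^*(\Diff^\infty)$. Every irreducible representation of a
$C^*$-subalgebra is contained in the restriction of an irreducible representation of the whole algebra (\cite{Dix}, 2.10.2).
This gives an irreducible abstract representation of $\Diff^\infty$ with an infinite-dimensional space of $K$-fixed vectors.
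By a), its space is not separable.

\end{document}
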